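\documentclass[12pt,oneside,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}
\usepackage{lmodern}

\title[]{Optimal rectangles and boxes for the MIT bag model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks[4]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
The lowest positive eigenvalue of the Dirac operator with MIT bag boundary condition in a rectangle of fixed area is shown to increase strictly with the aspect ratio, for every non-negative mass. This proves the conjectures of Briet and Krej\v{c}i\v{r}\'ik that the square is optimal under the area constraint and under the perimeter constraint. In every dimension $n$, the cube is shown to be the only optimal box of volume $V$ if the mass is at least $10\,V^{-1/n}$.
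\end{abstract}

\maketitle

\section*{Introduction}

Let $n\ge 2$ and $N:=2^{[\frac{n+1}{2}]}$. Fix Hermitian $N\times N$ matrices $\alpha_1,\dots,\alpha_n,\beta$ which anticommute with each other and whose squares are the identity, and write $\alpha\cdot x:=\sum_k x_k\alpha_k$. For a mass $m\ge0$ and a bounded convex domain $\Omega\subset\RR^n$ with outer unit normal $\nu$, the MIT bag operator in $L^2(\Omega,\CC^N)$ is
\begin{gather*}
A^\Omega_m f:=D_0f+m\beta f,\qquad D_0:=-\rmi\sum_{k=1}^n\alpha_k\partial_k,\\
\dom A^\Omega_m:=\big\{f\in H^1(\Omega,\CC^N):\ f=-\rmi\beta\alpha\cdot\nu f\text{ on }\partial\Omega\big\}.
\end{gather*}
It describes confined quarks \cite{chod} and, for $n=2$, relativistic billiards and graphene quantum dots \cite{BM,BFSV}. Its self-adjointness was proved by Le Treust and Ourmi\`eres-Bonafos \cite{LTOB} for convex polygons and by Pankrashkin \cite{P} for all bounded convex domains in all dimensions. For these domains it is also the norm resolvent limit of Dirac operators with a large mass outside $\Omega$, see \cite{BKMP}. The resolvent of $A^\Omega_m$ is compact, and we study the ground state energy
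\[
\lambda(\Omega,m):=\min\big\{|z|:\ z\text{ is an eigenvalue of }A^\Omega_m\big\}.
\]

Since $A^\Omega_m$ is the relativistic counterpart of the Dirichlet Laplacian, a basic question is which shapes minimize $\lambda(\Omega,m)$. For simply connected planar domains a lower bound in terms of the area was found in \cite{BFSV}. The optimality of the disk was studied in \cite{ABLO}, and a proof is given in the recent preprint \cite{AQ}. For partial results in three dimensions see \cite{AMSV}. The present paper deals with the boxes
\[
\Omega_a:=(-a_1,a_1)\times\dots\times(-a_n,a_n),\qquad a=(a_1,\dots,a_n)\in(0,\infty)^n.
\]
The map $f\mapsto\alpha_1f(-x_1,x_2,\dots,x_n)$ anticommutes with $A^{\Omega_a}_m$, so $\lambda(\Omega_a,m)$ is the lowest positive eigenvalue.

For the Dirichlet Laplacian, the optimality of the cube among boxes follows at once by separation of variables. For $A^{\Omega_a}_m$ the variables do not separate, because the boundary conditions on adjacent faces are given by anticommuting matrices. Briet and Krej\v{c}i\v{r}\'ik \cite{BK} conjectured that for $n=2$ and all $m\ge0$ the square minimizes $\lambda(\Omega_a,m)$, both for a given area and for a given perimeter. They proved the required inequality for rectangles which are sufficiently far from the square, with a threshold depending on $m$. The conjectures are supported by the computations in \cite{ABK}, and the analogous question for right triangles is studied in \cite{Vu}. We are not aware of an earlier proof for any value of $m$. Our first result is the following stronger statement.

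\begin{theorem}[Rectangles]\label{thm1}
Let $n=2$, $m\ge0$ and $R>0$. The function
\[
t\mapsto\lambda\big(\Omega_{(Re^{-t},Re^{t})},m\big)
\]
is even and strictly increasing on $[0,\infty)$. In particular, the square is the only minimizer of $\lambda(\cdot,m)$ among the rectangles of a given area, and also among the rectangles of a given perimeter.
\end{theorem}

The method extends to higher dimensions under a condition on the mass, with constants which do not depend on $n$.

\begin{theorem}[Boxes]\label{thm2}
Let $n\ge2$, $m\ge0$ and $V>0$.
\begin{itemize}
\item[(a)] Let $ma_i\ge4$ and $a_i<a_j$. If $a_i,a_j$ are replaced by $a_i',a_j'$ with $a_i'a_j'=a_ia_j$ and $a_i<a_i'\le a_j'$, then $\lambda(\Omega_a,m)$ strictly decreases.
\item[(b)] The minimum of $\lambda(\cdot,m)$ over the boxes of volume $V$ is attained, and the ratio of any two edges of a minimizer is at most $2$.
\item[(c)] If $mV^{1/n}\ge10$, then the cube is the only minimizer.
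\end{itemize}
\end{theorem}

We do not decide whether the cube is optimal when $n\ge3$ and $mV^{1/n}<10$, see Remark~\ref{rmk-end}.

The main difficulty lies in the boxes close to the cube. The eigenvalue of the cube is not known explicitly, so separate upper and lower bounds cannot settle this case. We work instead with the derivative of the energy, and show that the ground state exerts a larger mean pressure on the faces which are closer to the center. The ground state is split into two parts by an involution which exchanges two coordinate directions. The only term of the wrong sign couples the two parts, and we control it by a Cauchy--Schwarz inequality for a shifted one-dimensional form and by a spectral gap. Rough eigenvalue bounds are then sufficient.

Section~\ref{sec1} transfers the problem to a fixed cube and treats elongated boxes. The rescaled form, the one-dimensional lower bound and the Dirichlet test functions used there follow \cite{BK}. Section~\ref{sec2} contains the main step, Lemma~\ref{lem-main}. Its assumptions are verified in Sections~\ref{sec3} and~\ref{sec4}, where the two theorems are proved. Some trigonometric inequalities are postponed to Appendix~\ref{appa}.

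\section{Reduction to the cube}\label{sec1}

The only result on Dirac operators which we take from the literature is the following case of \cite[Theorems 1 and 2]{P}. For $n=2$ see also \cite{LTOB,BK}.

\begin{lemma}\label{lem-form}
For any box $\Omega$ and any $m\in\RR$ the operator $A^\Omega_m$ is self-adjoint with compact resolvent, and all $f\in\dom A^\Omega_m$ satisfy
\[
\|A^\Omega_mf\|^2=\int_\Omega\big(|\nabla f|^2+m^2|f|^2\big)\,\dd x+m\int_{\partial\Omega}|f|^2\,\dd\cH^{n-1}.
\]
\end{lemma}

Put $Q:=(-1,1)^n$ and $B_j:=-\rmi\beta\alpha_j$. The matrices $B_j$ are Hermitian and unitary, and they anticommute with each other. On the space
\[
\cD:=\big\{g\in H^1(Q,\CC^N):\ g=\pm B_jg\text{ on }\{x_j=\pm1\}\text{ for all }j\big\}
\]
consider, for $\mu\ge0$, the quadratic forms
\[
K_j(g):=\int_Q|\partial_jg|^2\,\dd x,\quad
T_j(g):=\int_{\partial Q\cap\{|x_j|=1\}}|g|^2\,\dd\cH^{n-1},\quad
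h_j^\mu:=K_j+\mu T_j.
\]
The associated sesquilinear forms are denoted by the same letters, and $\|\cdot\|$ is the $L^2$-norm. By Lemma~\ref{lem-form} and a change of variables,
\begin{equation}\label{eq-E}
\begin{gathered}
E(a):=\lambda(\Omega_a,m)^2-m^2=\min_{g\in\cD,\ \|g\|=1}q_a(g),\\
q_a:=\sum_{j=1}^n\Big(\frac{K_j}{a_j^2}+\frac{mT_j}{a_j}\Big)=\sum_{j=1}^n a_j^{-2}h_j^{ma_j}.
\end{gathered}
\end{equation}
A minimizer in \eqref{eq-E} will be called a \emph{ground state} of $q_a$. As all summands are non-negative, $E$ is a continuous function of $a$. We introduce
\[
P_j(g):=-a_j\frac{\partial q_a(g)}{\partial a_j}=\frac{2K_j(g)}{a_j^2}+\frac{mT_j(g)}{a_j}.
\]
Up to a factor independent of $j$, this is the mean pressure on the faces $x_j=\pm a_j$. Our aim is the following property, for indices $i,j$ with $a_i<a_j$:
\begin{equation}\label{eq-P}
P_i(g)>P_j(g)\quad\text{for every ground state $g$ of }q_a.
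\end{equation}

\begin{lemma}\label{lem-mono}
Let $a(t)$ be obtained from $a$ by replacing $a_i,a_j$ with $a_ie^{-t},a_je^{t}$, and let $t_0<t_1$. If \eqref{eq-P} holds at $a(t)$ for all $t\in(t_0,t_1]$, then $E(a(t_0))<E(a(t_1))$.
\end{lemma}

\begin{proof}
Let $t\in(t_0,t_1]$ and let $g$ be a ground state of $q_{a(t)}$. The derivative of $s\mapsto q_{a(s)}(g)$ at $s=t$ is $P_i(g)-P_j(g)>0$. Hence $E(a(s))\le q_{a(s)}(g)<E(a(t))$ for $s<t$ close to $t$. The continuous function $t\mapsto E(a(t))$ therefore attains its minimum over $[t_0,t_1]$ at $t_0$ only.
\end{proof}

Next we describe the one-dimensional problem associated with $h_j^\mu$. The function
\[
F(\ell):=-\ell\cot2\ell=\frac{\ell}{2}(\tan\ell-\cot\ell)
\]
increases strictly from $0$ to $\infty$ on each of the intervals $[\frac\pi4,\frac\pi2)$ and $[\frac{3\pi}4,\pi)$. Let $\ell_1(\mu)$ and $\ell_2(\mu)$ be the solutions of $F(\ell)=\mu$ in these two intervals. Both increase with $\mu$. For $\mu>0$ one has $2\ell_p=p\pi-\arctan(\ell_p/\mu)\ge p\pi-\ell_p/\mu$, and so
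\begin{equation}\label{eq-lp}
\ell_p(\mu)\ge\frac{p\pi\mu}{2\mu+1},\qquad p\in\{1,2\}.
\end{equation}
With $\ell:=\ell_1(\mu)$ define on $(-1,1)$ the functions
\[
c(x):=C\sin\ell\,\cos(\ell x),\qquad s(x):=C\cos\ell\,\sin(\ell x),
\]
where $C>0$ is chosen so that $\|c\|^2+\|s\|^2=1$, and put $\gamma(\mu):=2\|s\|^2$. Let $\Pi_j$ be the orthogonal projector in $L^2(Q,\CC^N)$ onto the subspace of the functions $\big(c(x_j)+s(x_j)B_j\big)v$ with $v$ independent of $x_j$.

\begin{lemma}\label{lem-1d}
For all $g\in\cD$ and $\mu\ge0$ one has
\[
h_j^\mu(g)\ge\ell_2(\mu)^2\|g\|^2-\big(\ell_2(\mu)^2-\ell_1(\mu)^2\big)\|\Pi_jg\|^2\ge\ell_1(\mu)^2\|g\|^2.
\]
\end{lemma}

\begin{proof}
The restriction $\varphi$ of $g$ to almost every segment in the direction $x_j$ belongs to $H^1\big((-1,1),\CC^N\big)$ and satisfies $\varphi(\pm1)=\pm B_j\varphi(\pm1)$. Write $\varphi=\varphi_++\varphi_-$ with $B_j\varphi_\pm=\pm\varphi_\pm$. The boundary conditions mean $\varphi_\pm(\mp1)=0$. Hence the one-dimensional form is a direct sum of scalar forms with a Dirichlet condition at one end and a Robin condition with parameter $\mu$ at the other. Their two lowest eigenvalues are $\ell_1^2$ and $\ell_2^2$. The first eigenfunctions are $\sin\big(\ell_1(1\pm x)\big)$, which are proportional to $c\pm s$. It remains to apply the spectral theorem and to integrate over the other variables.
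\end{proof}

For $J\subset\{1,\dots,n\}$ denote by $E^J(a)$ the infimum of the form $\sum_{j\notin J}a_j^{-2}h_j^{ma_j}$ over the normalized $\CC^N$-valued $H^1$-functions of the variables $(x_j)_{j\notin J}$ which satisfy the boundary conditions in these variables. We set $E^J(a):=0$ if $J$ contains all indices. Fubini's theorem gives
\begin{equation}\label{eq-rest}
\sum_{j\notin J}a_j^{-2}h_j^{ma_j}(g)\ge E^J(a)\|g\|^2\quad\text{for all }g\in\cD.
\end{equation}
Multiplying the functions admissible for $E^J(a)$ by $\prod_{j\in J}\cos(\pi x_j/2)$ we obtain elements of $\cD$, which shows
\begin{equation}\label{eq-dir}
E(a)\le E^J(a)+\frac{\pi^2}{4}\sum_{j\in J}a_j^{-2}.
\end{equation}

\begin{lemma}[Elongated boxes]\label{lem-long}
Property \eqref{eq-P} holds if $a_j>2a_i$, and also if $m(a_j-a_i)>1$.
\end{lemma}

\begin{proof}
Let $g$ be a ground state. By \eqref{eq-rest} and \eqref{eq-dir} with $J=\{j\}$ we have $h_j^{ma_j}(g)\le\pi^2/4$. Together with Lemma~\ref{lem-1d} this gives
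\[
P_j(g)\le\frac{2}{a_j^2}\Big(\frac\pi2\Big)^2,\qquad
P_i(g)=\frac{2}{a_i^2}\,h_i^{ma_i/2}(g)\ge\frac{2}{a_i^2}\,\ell_1\Big(\frac{ma_i}{2}\Big)^2.
\]
The first claim follows from $\ell_1\ge\pi/4$. The second one follows from \eqref{eq-lp}, which yields $a_i^{-1}\ell_1(ma_i/2)\ge\frac\pi2(a_i+\frac1m)^{-1}$.
\end{proof}

\section{Exchange of two directions}\label{sec2}

All indices play the same role, so from now on we study \eqref{eq-P} for $(i,j)=(1,2)$. Every $g\in L^2(Q,\CC^N)$ has a unique representation
\[
g=g_{00}+B_1g_{10}+B_2g_{01}+B_1B_2g_{11},
\]
where $g_{kl}$ has parity $(-1)^k$ in $x_1$ and parity $(-1)^l$ in $x_2$. Write $f^\circ$ for the function obtained from $f$ by interchanging $x_1$ and $x_2$, and define
\[
\Sigma g:=g_{00}^\circ+B_1g_{01}^\circ+B_2g_{10}^\circ-B_1B_2g_{11}^\circ.
\]
For $n=2$ this operator is related to the quarter-turn symmetry of the square considered in \cite{BK}.

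\begin{lemma}\label{lem-sigma}
The operator $\Sigma$ is a unitary involution which maps $\cD$ onto itself. It exchanges $K_1$ with $K_2$ and $T_1$ with $T_2$, and it preserves $K_j$ and $T_j$ for $j\ge3$.
\end{lemma}

\begin{proof}
Functions of different parities are orthogonal in $L^2$ and with respect to all $K_j$ and $T_j$. Hence only the boundary conditions need to be checked. The two conditions at $x_1=\pm1$ hold if and only if, at $x_1=1$, the part of $g$ which is even in $x_1$ equals $B_1$ times the odd part. The same applies to $x_2$. Thus $g\in H^1(Q,\CC^N)$ belongs to $\cD$ if and only if
\begin{align*}
&g_{00}=g_{10},\quad g_{01}=g_{11}&&\text{at }x_1=1,\\
&g_{00}=g_{01},\quad g_{10}=-g_{11}&&\text{at }x_2=1,\\
&g_{kl}=\pm(-1)^{k+l}B_jg_{kl}&&\text{at }x_j=\pm1,\quad j\ge3.
\end{align*}
The map $\Sigma$ exchanges the first two lines and preserves the third.
\end{proof}

Put
\[
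\cD_\pm:=\{g\in\cD:\ \Sigma g=\pm g\},\qquad h^\mu:=h_1^\mu+h_2^\mu,\qquad d^\mu:=h_1^\mu-h_2^\mu.
\]
The subspaces $\cD_+$ and $\cD_-$ are orthogonal with respect to every $\Sigma$-invariant form. For $g_\pm\in\cD_\pm$ Lemma~\ref{lem-sigma} gives
\begin{equation}\label{eq-sym}
d^\mu(g_\pm)=0,\qquad h^\mu(g_\pm)=2h_1^\mu(g_\pm),\qquad d^\mu(g_+,g_-)=2h_1^\mu(g_+,g_-).
\end{equation}

\begin{lemma}[Spectral gap]\label{lem-gap}
For all $g\in\cD_-$ and $\mu\ge0$ one has
\[
h^\mu(g)\ge\Gamma(\mu)\|g\|^2,\qquad
\Gamma(\mu):=\big(1+\gamma(\mu)\big)\ell_1(\mu)^2+\big(1-\gamma(\mu)\big)\ell_2(\mu)^2.
\]
\end{lemma}

\begin{proof}
Let $\varphi:=\Pi_1g$. Then $\varphi=\big(c(x_1)+s(x_1)B_1\big)(v_0+B_2v_1)$, where $v_0$ and $v_1$ do not depend on $x_1$ and are, respectively, even and odd in $x_2$. We have $\|\varphi\|^2=\|v_0\|^2+\|v_1\|^2$, the last two norms being taken in the variables $x_2,\dots,x_n$, and
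\[
\varphi_{00}=c(x_1)v_0,\quad\varphi_{10}=s(x_1)v_0,\quad\varphi_{01}=c(x_1)v_1,\quad\varphi_{11}=s(x_1)v_1.
\]
Introduce the functions of $x_3,\dots,x_n$ (constant vectors if $n=2$)
\[
\xi:=\int_{-1}^1c(x_2)v_0\,\dd x_2,\qquad\eta:=\int_{-1}^1s(x_2)v_1\,\dd x_2.
\]
The definition of $\Sigma$ and the Cauchy--Schwarz inequality give
\begin{align*}
\langle\varphi,\Sigma\varphi\rangle&=\|\xi\|^2+2\Re\langle\xi,\eta\rangle-\|\eta\|^2=\|\xi+\eta\|^2-2\|\eta\|^2\\
&\ge-2\|s\|^2\|v_1\|^2\ge-\gamma\|\varphi\|^2,
\end{align*}
where $\gamma=\gamma(\mu)$. Hence $\big\|\frac12(1-\Sigma)\varphi\big\|^2\le\frac{1+\gamma}{2}\|\varphi\|^2$. As $\Sigma g=-g$, we obtain
\[
\|\varphi\|^2=\langle g,\varphi\rangle=\big\langle g,\tfrac12(1-\Sigma)\varphi\big\rangle\le\sqrt{\tfrac{1+\gamma}{2}}\,\|g\|\,\|\varphi\|,
\]
that is, $\|\Pi_1g\|^2\le\frac{1+\gamma}{2}\|g\|^2$. Now use $h^\mu(g)=2h_1^\mu(g)$ and Lemma~\ref{lem-1d}.
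\end{proof}

Let $a_1<a_2$. With $\kappa_j:=1/a_j$ we introduce the parameters
\begin{equation}\label{eq-par}
\begin{gathered}
\omega:=\frac{\kappa_1^2+\kappa_2^2}{2},\qquad
\theta:=\frac{\kappa_1^2-\kappa_2^2}{\kappa_1^2+\kappa_2^2},\qquad
\Lambda:=\frac{E(a)-E^{\{1,2\}}(a)}{\omega},\\
\mu:=\frac{m(\kappa_1+\kappa_2)}{\kappa_1^2+\kappa_2^2},\qquad
\tilde\mu:=\frac{m}{\kappa_1+\kappa_2},
\end{gathered}
\end{equation}
and the form
\[
r(g):=\frac1\omega\Big(\sum_{j\ge3}a_j^{-2}h_j^{ma_j}(g)-E^{\{1,2\}}(a)\|g\|^2\Big).
\]
The form $r$ is $\Sigma$-invariant, and it is non-negative by \eqref{eq-rest}. For $n=2$ it vanishes. Note that $\mu/2\le\tilde\mu\le\mu$, and that $\Lambda>0$ by \eqref{eq-rest} and Lemma~\ref{lem-1d}. Comparing the coefficients of $K_1,K_2,T_1,T_2$ one finds
\begin{align}
q_a-E(a)\|\cdot\|^2&=\omega\big(h^\mu+r+\theta d^{\tilde\mu}-\Lambda\|\cdot\|^2\big),\label{eq-q}\\
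P_1-P_2&=2\omega\big(\theta h^{\tilde\mu/2}+d^{\mu/2}\big).\label{eq-pp}
\end{align}

\begin{lemma}[Comparison of pressures]\label{lem-main}
Let $a_1<a_2\le2a_1$, and assume that the parameters \eqref{eq-par} satisfy
\begin{equation}\label{eq-hyp}
\ell_1\Big(\frac\mu2\Big)^2\ge\frac\Lambda3,\qquad\Gamma(\mu)>\frac{5\Lambda}{3}.
\end{equation}
Then $P_1(g)>P_2(g)$ for every ground state $g$ of $q_a$.
\end{lemma}

\begin{proof}
The assumption on $a$ gives $0<\theta\le\frac35<\frac23$. Write $g=g_++g_-$ with $g_\pm\in\cD_\pm$, and put
\begin{gather*}
u_\pm:=\|g_\pm\|^2,\qquad z:=-\theta\,\Re d^{\tilde\mu}(g_+,g_-),\\
X_\pm:=(h^\mu+r)(g_\pm)-\frac{2\Lambda}{3}u_\pm,\qquad
Y_\pm:=h^{\mu/2}(g_\pm)-\frac{2\Lambda}{3}u_\pm.
\end{gather*}

\emph{Step 1: the coupling terms.} For any $\eta\ge\mu/2$ the form $h_1^\eta-\frac\Lambda3\|\cdot\|^2$ is non-negative, by Lemma~\ref{lem-1d} and the first inequality in \eqref{eq-hyp}. In particular, $0\le Y_\pm\le X_\pm$. We apply the Cauchy--Schwarz inequality for this form to $g_+$ and $g_-$. In view of \eqref{eq-sym} and $\langle g_+,g_-\rangle=0$, it reads
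\[
\big|d^\eta(g_+,g_-)\big|^2\le\Big(h^\eta(g_+)-\frac{2\Lambda}3u_+\Big)\Big(h^\eta(g_-)-\frac{2\Lambda}3u_-\Big).
\]
Taking $\eta=\tilde\mu$ and $\eta=\mu/2$ we obtain
\begin{equation}\label{eq-cs}
|z|\le\theta\sqrt{X_+X_-},\qquad
d^{\mu/2}(g)=2\Re d^{\mu/2}(g_+,g_-)\ge-2\sqrt{Y_+Y_-}.
\end{equation}

\emph{Step 2: the size of $g_-$.} The form \eqref{eq-q} is non-negative and vanishes at $g$, so its sesquilinear form vanishes at the pairs $(g,g_\pm)$. The real parts of these two identities are
\begin{equation}\label{eq-el}
(h^\mu+r)(g_\pm)=\Lambda u_\pm+z,\qquad\text{that is,}\qquad X_\pm=\frac\Lambda3u_\pm+z.
\end{equation}
Let $\rho:=\Gamma(\mu)/\Lambda>\frac53$. Lemma~\ref{lem-gap} and \eqref{eq-el} give $z\ge(\rho-1)\Lambda u_-\ge0$. Hence $X_++X_-\ge\Lambda/3>0$, and
\[
X_-\le w_0z\le w_0\theta\sqrt{X_+X_-},\qquad w_0:=1+\frac{1}{3(\rho-1)}<\frac32.
\]
It follows that $X_+>0$ and that, for some $w\in[0,\frac32)$,
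\begin{equation}\label{eq-w}
X_-=\theta^2w^2X_+,\qquad z\le\theta^2wX_+.
\end{equation}

\emph{Step 3: the sign of $P_1-P_2$.} With $T:=T_1+T_2$ one has $X_\pm-Y_\pm=r(g_\pm)+\frac\mu2T(g_\pm)$. Moreover, $\mu-\tilde\mu/2\le\frac34\mu$, and $(h^\mu+r)(g_\pm)=3X_\pm-2z$ by \eqref{eq-el}. Therefore,
\begin{align*}
h^{\tilde\mu/2}(g_\pm)&=(h^\mu+r)(g_\pm)-r(g_\pm)-\Big(\mu-\frac{\tilde\mu}{2}\Big)T(g_\pm)\\
&\ge3X_\pm-2z-\frac32(X_\pm-Y_\pm)=\frac32(X_\pm+Y_\pm)-2z.
\end{align*}
We insert this and \eqref{eq-cs} into \eqref{eq-pp}, and use $2\sqrt{Y_+Y_-}\le\frac{3\theta}{2}Y_++\frac{2}{3\theta}Y_-$. This gives
\[
\frac{P_1(g)-P_2(g)}{2\omega}\ge\theta\Big(\frac32(X_++X_-)-4z\Big)-\Big(\frac{2}{3\theta}-\frac{3\theta}{2}\Big)Y_-.
\]
The last bracket is positive because $\theta<\frac23$, so we may replace $Y_-$ by $X_-$. Then \eqref{eq-w} yields
\[
\frac{P_1(g)-P_2(g)}{2\omega}\ge\theta X_+\Big[\frac32-\frac23w^2+\theta^2(3w^2-4w)\Big].
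\]
If $\frac43\le w<\frac32$, then $3w^2-4w\ge0$ and the expression in square brackets is positive. If $0\le w\le\frac43$, then $3w^2-4w\le0$, and since $\theta^2<\frac49$ this expression is at least
\[
\frac32-\frac23w^2+\frac49(3w^2-4w)=\frac23\Big(w-\frac43\Big)^2+\frac{17}{54}>0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1} (rectangles)}\label{sec3}

In this section $n=2$. To verify \eqref{eq-hyp} we need an upper bound for the square. For $\mu\ge0$ let $k=k(\mu)\in[\arctan\sqrt2,\frac\pi2)$ be the unique solution of
\begin{equation}\label{eq-k}
\frac k2(\tan k-2\cot k)=\mu.
\end{equation}
The next bound is a comparison with the Robin Laplacian, in the spirit of the variational principle of \cite{ABLO}. As the square has corners, we give a direct proof.

\begin{lemma}\label{lem-up}
For any $\mu\ge0$ there is a $g\in\cD$ with $\|g\|=1$ and $h^\mu(g)\le2k(\mu)^2$.
\end{lemma}

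\begin{proof}
Put $b:=k\tan k$ and $\beta_\pm:=(1\pm\beta)/2$, and consider the self-adjoint operator
\[
L:=A^Q_0-b\beta_-=A^Q_{b/2}-\frac b2.
\]
By Lemmas~\ref{lem-form} and~\ref{lem-1d} one has $(A^Q_{b/2})^2\ge b^2/4+\pi^2/8$, so $L$ has a compact inverse. Let $G$ be the compact self-adjoint operator $\varphi\mapsto\beta_+L^{-1}\varphi$ in the space $\beta_+L^2(Q,\CC^N)$. On $\beta_+H^1(Q,\CC^N)$ define the non-negative form
\[
p(v,v'):=\frac1b\langle D_0v,D_0v'\rangle+\int_{\partial Q}\langle v,v'\rangle_{\CC^N}\,\dd\cH^1.
\]
Let $\varphi=\beta_+\varphi$ and $f:=L^{-1}\varphi\in\cD$. Then $D_0\beta_-f=\varphi$ and $D_0\beta_+f=b\beta_-f$ in $Q$, while $\beta_+f=-\rmi\alpha\cdot\nu\,\beta_-f$ on $\partial Q$. An integration by parts gives
\[
\langle v,\varphi\rangle=p(v,G\varphi)\quad\text{for all }v\in\beta_+H^1(Q,\CC^N).
\]
The choice $v=G\varphi$ shows that $G\ge0$. For $v=\varphi\in\beta_+H^1(Q,\CC^N)$ we obtain
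\[
\|\varphi\|^4\le p(\varphi)\,p(G\varphi)\le p(\varphi)\,\|G\|\,\|\varphi\|^2.
\]
Take $\varphi:=u\zeta$, where $u(x):=\cos(kx_1)\cos(kx_2)$ and $\zeta$ is a unit vector with $\beta\zeta=\zeta$. As $u$ is real, $|D_0\varphi|=|\nabla u|$. Since $-\Delta u=2k^2u$ and $\partial_\nu u+bu=0$, we have $p(\varphi)=2k^2\|\varphi\|^2/b$. Thus the largest eigenvalue of $G$ is $1/\tau$ with $0<\tau\le2k^2/b$.

Let $\psi$ be a corresponding eigenfunction of $G$, scaled so that $g:=L^{-1}\psi$ has norm $1$. Then $Lg=\psi=\tau\beta_+g$, which means
\[
A^Q_{\mu'}g=\frac{b+\tau}{2}\,g,\qquad\mu':=\frac{b-\tau}{2}\ge\frac12\Big(b-\frac{2k^2}{b}\Big)=\mu.
\]
By Lemma~\ref{lem-form} we conclude that
\[
h^\mu(g)\le h^{\mu'}(g)=\Big(\frac{b+\tau}2\Big)^2-\Big(\frac{b-\tau}2\Big)^2=b\tau\le2k^2.\qedhere
\]
\end{proof}

We now show that \eqref{eq-P} holds for all $m\ge0$ and all $a_1<a_2$. For $a_2>2a_1$ this is Lemma~\ref{lem-long}. Let $a_2\le2a_1$, take the parameters \eqref{eq-par}, and put $k:=k(\mu)$. For the function $g$ of Lemma~\ref{lem-up} one has
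\[
2E(a)\le q_a(g)+q_a(\Sigma g)=2\omega h^\mu(g)\le4\omega k^2,
\]
so $\Lambda=E(a)/\omega\le2k^2$. Lemma~\ref{lem-trig} in the appendix states that
\[
\ell_1\Big(\frac\mu2\Big)^2\ge\frac23k^2,\qquad\ell_2(\mu)\ge2k,\qquad\gamma(\mu)<\frac25.
\]
The first of these bounds gives the first inequality in \eqref{eq-hyp}. Using also $\ell_1(\mu)\ge\ell_1(\mu/2)$ we get, with $\gamma=\gamma(\mu)$,
\[
\Gamma(\mu)\ge\Big(\frac23(1+\gamma)+4(1-\gamma)\Big)k^2=\frac{14-10\gamma}{3}\,k^2>\frac{10}{3}k^2\ge\frac{5\Lambda}{3}.
\]
Hence Lemma~\ref{lem-main} applies, and \eqref{eq-P} is proved.

By Lemma~\ref{lem-mono} the function $t\mapsto E(Re^{-t},Re^t)$ is strictly increasing on $[0,\infty)$, and by Lemma~\ref{lem-sigma} it is even. The same holds for $\lambda=\sqrt{m^2+E}$, which settles the area constraint.

For $\sigma>1$ one has $q_{\sigma a}\le q_a/\sigma$, so $E(\sigma a)<E(a)$. If $a_1\ne a_2$, then $\sqrt{a_1a_2}<\frac12(a_1+a_2)$, and therefore
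\[
E(a_1,a_2)>E\big(\sqrt{a_1a_2},\sqrt{a_1a_2}\big)>E\Big(\frac{a_1+a_2}{2},\frac{a_1+a_2}{2}\Big).
\]
This settles the perimeter constraint and completes the proof of Theorem~\ref{thm1}.

\section{Proof of Theorem \ref{thm2} (boxes)}\label{sec4}

For general $n$ we replace Lemma~\ref{lem-up} by the bound \eqref{eq-dir}, which does not depend on the remaining $n-2$ directions.

\begin{lemma}\label{lem-heavy}
If $a_i<a_j$ and $ma_i\ge4$, then \eqref{eq-P} holds.
\end{lemma}

\begin{proof}
We may take $(i,j)=(1,2)$ and, by Lemma~\ref{lem-long}, assume $a_2\le2a_1$. The parameters \eqref{eq-par} satisfy $\mu\ge m/\kappa_1\ge4$, and \eqref{eq-dir} with $J=\{1,2\}$ gives $\Lambda\le\pi^2/2$. We check \eqref{eq-hyp}.

For $\ell:=\pi/\sqrt6\in(\frac\pi4,\frac\pi2)$ one has $\ell<1.283$ and $\pi-2\ell>0.576$. The bound $\tan x\ge x+\frac13x^3+\frac2{15}x^5$ gives $\tan0.576>0.648$, so
\[
F(\ell)=\frac{\ell}{\tan(\pi-2\ell)}<\frac{1.283}{0.648}<2.
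\]
Hence $\ell_1(\mu/2)^2\ge\ell_1(2)^2>\pi^2/6\ge\Lambda/3$.

By \eqref{eq-lp} we have $\ell_1(\mu)\ge4\pi/9$ and $\ell_2(\mu)\ge8\pi/9$. For $0<\ell<\pi/2$ the integral of $\sin^2(\ell x)$ over $(-1,1)$ is smaller than that of $\cos^2(\ell x)$, so
\[
\gamma(\mu)\le\frac{2\|s\|^2}{\|c\|^2}\le2\cot^2\ell_1(\mu)\le2\tan^2\frac{\pi}{18}<\frac1{10}.
\]
It follows that
\[
\Gamma(\mu)\ge\frac{16\pi^2}{81}\big(5-3\gamma(\mu)\big)>\frac{9\pi^2}{10}>\frac53\cdot\frac{\pi^2}{2}\ge\frac{5\Lambda}{3},
\]
and Lemma~\ref{lem-main} applies.
\end{proof}

Part (a) of Theorem~\ref{thm2} follows from Lemmas~\ref{lem-heavy} and~\ref{lem-mono}. Indeed, along the path from $(a_i',a_j')$ to $(a_i,a_j)$ with constant product the $i$-th parameter never falls below $a_i$.

By Lemma~\ref{lem-1d} one has $E(a)\ge\frac{\pi^2}{16}\sum_ja_j^{-2}$. Hence the continuous function $E$ attains its minimum under the constraint $2^na_1\cdots a_n=V$. Let $a$ be a minimizer and $g$ a ground state of $q_a$. Then $a$ also minimizes $a'\mapsto q_{a'}(g)$ under the same constraint, which implies $P_1(g)=\dots=P_n(g)$. So \eqref{eq-P} fails for every pair of indices. Denote by $a_{\min}$ and $a_{\max}$ the smallest and the largest of the $a_j$. Lemma~\ref{lem-long} gives
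\[
a_{\max}\le2a_{\min},\qquad m(a_{\max}-a_{\min})\le1,
\]
and the first inequality proves (b).

If $mV^{1/n}\ge10$, then $ma_{\max}\ge5$, and the second inequality gives $ma_{\min}\ge4$. Lemma~\ref{lem-heavy} now excludes $a_{\min}<a_{\max}$. This proves (c).

\begin{remark}\label{rmk-end}
Lemma~\ref{lem-main} holds in all dimensions and for all $m\ge0$. The condition on the mass in Theorem~\ref{thm2} arises only when verifying \eqref{eq-hyp}, because for $n\ge3$ we use nothing better than $\Lambda\le\pi^2/2$. The shift in Step~1 of the proof is the bottom of a one-dimensional problem, and it ignores the increase of energy caused by the edges. To treat small masses for $n\ge3$ one probably has to use a shift which includes the interaction of the direction $x_1$ with $x_3,\dots,x_n$.
\end{remark}

\appendix

\section{Trigonometric inequalities}\label{appa}

\begin{lemma}\label{lem-trig}
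For every $\mu\ge0$, with $k=k(\mu)$ defined by \eqref{eq-k}, one has
\[
\textup{(a)}\ \ \ell_1\Big(\frac\mu2\Big)^2\ge\frac23k^2,\qquad
\textup{(b)}\ \ \ell_2(\mu)\ge2k,\qquad
\textup{(c)}\ \ \gamma(\mu)\le1-\frac2\pi<\frac25.
\]
\end{lemma}

\begin{proof}
Write $y:=\tan k\ge\sqrt2$, so that $\mu=\frac k2(y-\frac2y)$.

(a) Put $\delta:=\sqrt{2/3}$ and $k_1:=\pi/(4\delta)$. For $k\le k_1$ the claim follows from $\ell_1\ge\pi/4$. For $k\ge k_1$ we need to show $F(\delta k)\le\mu/2$. With $t:=\tan(\delta k)$ this is the inequality
\begin{equation}\label{eq-ty}
2\delta\Big(t-\frac1t\Big)\le y-\frac2y.
\end{equation}
It holds at $k=k_1$, since there $t=1$ and $k_1>0.96>\arctan\sqrt2$. For $k\ge k_1$ the convexity of the tangent gives $1\le t\le\delta y$. Hence the derivative of the left-hand side of \eqref{eq-ty} with respect to $k$ is
\[
\frac43\Big(2+t^2+\frac1{t^2}\Big)\le\frac43\Big(2+\frac{2y^2}{3}+\frac{3}{2y^2}\Big)<3+y^2+\frac{2}{y^2}.
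\]
The last expression is the derivative of the right-hand side, so \eqref{eq-ty} follows.

(b) If $2k\le3\pi/4$, there is nothing to prove. Otherwise $2k\in(\frac{3\pi}4,\pi)$, and
\[
F(2k)=\frac k2\Big(y-\frac1y-\frac{4}{y-1/y}\Big)\le\frac k2\Big(y-\frac5y\Big)<\mu.
\]

(c) Let $\ell:=\ell_1(\mu)\in[\frac\pi4,\frac\pi2)$ and $x\in(0,1)$. The concavity of the sine on $[0,\pi]$ gives
\[
\frac{\partial}{\partial\ell}\log\frac{\tan(\ell x)}{\tan\ell}=\frac{2x}{\sin(2\ell x)}-\frac{2}{\sin(2\ell)}\le0.
\]
Thus $s(x)/c(x)=\tan(\ell x)/\tan\ell\le\tan(\pi x/4)$. On $(0,1)$ the function $\tan^2(\pi x/4)$ increases, while $\cos^2(\ell x)/\cos^2(\pi x/4)$ is non-increasing. Chebyshev's integral inequality for the measure $\cos^2(\pi x/4)\,\dd x$ yields
\[
\frac{\|s\|^2}{\|c\|^2}\le\frac{\int_0^1\tan^2(\pi x/4)\cos^2(\ell x)\,\dd x}{\int_0^1\cos^2(\ell x)\,\dd x}
\le\frac{\int_0^1\sin^2(\pi x/4)\,\dd x}{\int_0^1\cos^2(\pi x/4)\,\dd x}=\frac{\pi-2}{\pi+2}.
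\]
As $\|c\|^2+\|s\|^2=1$, this means $2\|s\|^2\le1-2/\pi$.
\end{proof}

\end{document}
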